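\documentclass[preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\head}[1]{\vskip 0.2truecm\noindent{\bf #1}\vskip 0.2truecm}

\begin{document}

\title{A Regular and Well-Posed Closure Theory for Nonlinear Transport Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sonnino's {\it thermodynamic field theory} (TFT) describes transport beyond Onsager's region by an affine connection, whose shortest paths obey the Glansdorff-Prigogine criterion, and by closure equations derived from an action. We show that both carry hidden restrictions, and we give a formulation free of them. The earlier connection has a pole where the Hall parameter equals one. For symmetric processes, the earlier closure equations forbid quadratic and cubic terms in a smooth flux. With two or three forces, their only solution analytic at equilibrium is Onsager's law. We prove that exactly one connection of the same kind is continuous at equilibrium. It is regular for every transport matrix $\tau$ with positive symmetric part $g$. An invariant action yields this connection together with the closure equations $\Delta\tau=\nabla\tau\cdot g^{-1}\nabla\tau$. For any number of forces, any skew-symmetric part and boundary data of any size, these equations have exactly one solution, and it respects the second law. Every state can then relax to equilibrium along a shortest path, and the Universal Criterion of Evolution holds as a two-sided estimate with optimal constants.
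\end{abstract}

\maketitle

\section{Introduction}

The balance equations of a macroscopic system contain more unknowns than equations. They are closed by relations between the $n$ thermodynamic forces $X^\mu$ and the conjugate fluxes,
\begin{equation}\label{law}
J_\mu=\tau_{\mu\nu}(X)X^\nu,\qquad \tau=g+f,\qquad g=g^T>0,\quad f=-f^T .
\end{equation}
Repeated indices are summed. Positivity of $g$ makes the entropy production $\sigma=g_{\mu\nu}X^\mu X^\nu$ non-negative. Near equilibrium $\tau$ reduces to a constant matrix $\tau_0=L+f_0$, supplied by kinetic theory \cite{onsager}. Further away, the main general constraint is the {\it Universal Criterion of Evolution} (UCE) \cite{gp}, according to which a relaxing system satisfies
\begin{equation}
{\mathcal P}\equiv J_\mu\frac{dX^\mu}{dt}\le0 .
\end{equation}

Sonnino \cite{s09} built a closure theory on this criterion. He gave the space of forces an affine connection whose shortest paths (that is, autoparallels, with parameter $\varrho$) obey
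\begin{equation}\label{adm}
\frac{d\tilde P}{d\varrho}=g_{\mu\nu}\dot X^\mu\dot X^\nu,\qquad \tilde P\equiv J_\mu\dot X^\mu,\qquad \dot X\equiv\frac{dX}{d\varrho}.
\end{equation}
We call a symmetric connection with this property {\it admissible}. If a shortest path reaches a steady state, meaning a point where $\tilde P=0$, then the UCE holds on the way to it. Closure equations for $\tau$ were obtained from a curvature action, invariant under the {\it thermodynamic coordinate transformations} (TCT). Their weak-field form has been applied to tokamak plasmas \cite{sp08}.

Later work determined the TCT group \cite{s16} and wrote out the nonlinear equations for $f=0$, with a separate equation for two forces \cite{s22}. A recent mesoscopic construction recovers a metric but not the connection \cite{s26}. To our knowledge, there is no existence or uniqueness theorem for the nonlinear closure equations in general dimension, and no proof that the shortest paths reach a steady state. We find two obstacles in the formulation of Refs.~\cite{s09,s22}:
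\vskip0.2truecm
\noindent{\it The connection is not defined for all transport matrices, and the closure equations exclude the leading nonlinear terms of a smooth symmetric response.}
\vskip0.2truecm

The way out is suggested by the linear region. There the shortest paths are straight lines, which may be written as $\tau_{0\mu\nu}\dot X^\mu=\text{const}$. If this form is kept when $\tau$ depends on $X$, then $\tilde P$ is a linear function of the forces along each path, and Eq.~(\ref{adm}) follows at once.

In Section \ref{form} we state the two obstacles precisely (Eq.~(\ref{pole}) and Theorem 1). We then show that the paths just described come from the only admissible connection of their kind (Theorem 2), and we derive and solve new closure equations (Theorem 3). Section \ref{thms} proves the global and quantitative UCE (Theorem 4). The three principles of Ref.~\cite{s09} are kept: validity of the thermodynamic theorems, covariance under TCT, and stationarity of an action. The longer proofs are in the appendices.

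Several of our tools come from other fields. The connection is of Weitzenb\"ock's teleparallel type \cite{weitz}. The geometry of the matrices $g+f$ is familiar in string theory \cite{ms}, where our closure equation is known as the matrix Ernst equation \cite{ernst,hk}. The associated block matrix also occurs in the theory of composites \cite{milton,cg}. Solvability rests on the theory of harmonic maps \cite{hamilton,sy}. Connections adapted to gradient flows, away from critical points, are constructed in Ref.~\cite{bravetti}; here $J_\mu dX^\mu$ need not be closed.

\section{The Teleparallel Formalism}\label{form}

\head{Transformation Rules}

A TCT is a change of forces that is homogeneous of degree one. Under it $X^\mu$, $J_\mu$ and $\tau_{\mu\nu}$ transform as tensors \cite{s09}. Its Jacobian is constant along rays, so the Onsager matrix $L_{\mu\nu}=\lim_{s\to0^+}g_{\mu\nu}(sX)$ is a tensor too.

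We work in {\it privileged coordinates}, in which $L$ is constant, and write $|X|^2=L_{\mu\nu}X^\mu X^\nu$ and $\Delta=L^{\lambda\kappa}\partial_\lambda\partial_\kappa$. In any other thermodynamic coordinates, let $\Gamma_0$ be the Levi-Civita connection of $L$. One then reads $\partial$ as its covariant derivative and $\Gamma$ as $\Gamma-\Gamma_0$ in Eqs.~(\ref{conn}) and (\ref{action})--(\ref{closure}) below. These become tensor equations, so the theory is covariant under all TCT.

\head{Restrictions of the Earlier Formulation}

Let ${\mathcal O}=X^\lambda\partial_\lambda$, $h={\mathcal O}(g)$ and $a_\mu=f_{\mu\nu}X^\nu$. Let $A_{\alpha\beta}$ be the symmetrized Levi-Civita derivative of $a$ with respect to $g$. Appendix \ref{apole} shows that the connection of Ref.~\cite{s09} equals
\begin{equation}\label{pole}
\begin{Bmatrix}\mu\\ \alpha\beta\end{Bmatrix}+\frac{X^\mu h_{\alpha\beta}}{2\sigma}+\frac{(X^\mu-a^\mu)A_{\alpha\beta}}{\sigma-a_\nu a^\nu},
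\end{equation}
up to a projective term that does not affect the paths. Indices are raised with $g$. This expression has in general no limit at $X=0$, and it has a pole on the set $a_\nu a^\nu=\sigma$. For isotropic transport across a magnetic field, that is the set where the Hall parameter equals one.

Expression (\ref{pole}) is also unchanged when $\tau$, and hence $\sigma$, is multiplied by a constant. A large entropy production therefore does not by itself suppress the non-Riemannian terms. Keeping them has the following consequence, proved in Appendix \ref{arigid}.

\head{Theorem 1 (Rigidity of the Earlier Closure Equations)}

{\it Let $n\ge2$ and $f=0$. Let $g$ be smooth near $X=0$, and let it make the action of Ref.~\cite{s09} stationary for $X\neq0$. If $g-L$ has a non-zero Taylor term, the lowest one, $\gamma$, has degree at least two and satisfies $\gamma_{\mu\nu}X^\nu=0$. Hence}
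\begin{equation}
J_\mu=L_{\mu\nu}X^\nu+O(|X|^4).
\end{equation}
{\it For $n=2,3$ there is no such term, so the only solution analytic at equilibrium is $g=L$.}
\vskip0.2truecm

Mass-action rates, for example, generally have quadratic and cubic terms in the affinities. We therefore replace both the connection and the action.

\head{The Affine Connection}

Consider rules $\Gamma=F(X,\tau,\partial\tau)$ that assign a symmetric connection to a field $\tau$ in privileged coordinates. We require that
\begin{description}
\item{\bf 1.} $F$ is linear in $\partial\tau$;
\item{\bf 2.} $F$ does not depend on the units, i.e., it is covariant under $X\to sX$ and unchanged under $\tau\to s\tau$, for constants $s>0$;
\item{\bf 3.} $F$ is continuous in $X$ at $X=0$.
\end{description}
Expression (\ref{pole}) has the first two properties wherever it is defined.

\head{Theorem 2 (The Regular Connection)}

{\it Exactly one rule has properties {\bf 1}--{\bf 3} and is admissible for every field $\tau$ with $g>0$. It is}
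\begin{equation}\label{conn}
\Gamma^\mu_{\alpha\beta}=\frac12(\tau^{-1})^{\nu\mu}\left(\partial_\alpha\tau_{\beta\nu}+\partial_\beta\tau_{\alpha\nu}\right).
\end{equation}
{\it This connection is smooth wherever $\tau$ is. Its shortest paths are the solutions of}
\begin{equation}\label{path}
\tau_{\mu\nu}(X)\dot X^\mu=c_\nu,\qquad c_\nu=\text{const}.
\end{equation}

\noindent{\it Proof.} Parentheses on indices denote symmetrization. Along a shortest path of any symmetric connection,
\begin{equation}\label{test}
\frac{d\tilde P}{d\varrho}=g_{\alpha\beta}\dot X^\alpha\dot X^\beta+X^\nu\left[\partial_{(\alpha}\tau_{\beta)\nu}-\tau_{\mu\nu}\Gamma^\mu_{\alpha\beta}\right]\dot X^\alpha\dot X^\beta .
\end{equation}
Admissibility thus means that the bracket vanishes when contracted with $X^\nu$. The matrix $\tau$ is invertible, because $v^T\tau v=v^Tgv>0$ for $v\ne0$. So Eq.~(\ref{conn}) is well defined and admissible, and it has properties {\bf 1}--{\bf 3}.

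Conversely, property {\bf 2} gives $F(sX,\tau,p/s)=F(X,\tau,p)/s$. By linearity, $F(sX,\tau,p)=F(X,\tau,p)$. Letting $s\to0$ shows that $F$ does not depend on its first argument. Any values of $\tau$ and $\partial\tau$ can occur at any point $X$. The bracket in Eq.~(\ref{test}) is therefore annihilated by every vector $X^\nu$, so it vanishes. This is Eq.~(\ref{conn}).

Finally, $\tau_{\mu\nu}(\ddot X^\mu+\Gamma^\mu_{\alpha\beta}\dot X^\alpha\dot X^\beta)=d(\tau_{\mu\nu}\dot X^\mu)/d\varrho$, which gives Eq.~(\ref{path}). $\square$

\head{The Action Principle}

An action must assign a cost to a change of the transport matrix. Each $\tau$ defines a linear law $j=\tau x$. The linear transformations of the pair $(x,j)$ that preserve the entropy production $j\cdot x$ form the group $O(n,n)$, which carries such laws into one another. It contains the linear changes of forces, the constant shifts of $f$, and the passage from conductances to resistances.

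In the spirit of De Donder and Prigogine, we postulate that the cost is invariant under this group, acting on the values of $\tau$ at fixed $X$. This comes in addition to covariance under TCT. Appendix \ref{aclosure} shows that an invariant Lagrangian quadratic in $\partial\tau$, with no explicit dependence on $X$, must be $K^{\lambda\kappa}\langle\partial_\lambda\tau,\partial_\kappa\tau\rangle$. Here $K$ is constant and
\begin{equation}\label{metric}
\langle U,V\rangle=\tr\left(g^{-1}Ug^{-1}V^T\right).
\end{equation}
If $K$ is formed covariantly from $L$ alone, it is a multiple of $L^{\lambda\kappa}$.

As in Ref.~\cite{s09}, the connection is an independent variable of the action. We allow it to have torsion, put $(D_\lambda\tau)_{\alpha\nu}=\partial_\lambda\tau_{\alpha\nu}-\Gamma^\mu_{\alpha\lambda}\tau_{\mu\nu}$, and define
\begin{equation}\label{action}
I=\int L^{\lambda\kappa}\left[\langle\partial_\lambda\tau,\partial_\kappa\tau\rangle-\langle D_\lambda\tau,D_\kappa\tau\rangle\right]\sqrt{\det L}\;d^nX .
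\end{equation}
The input $L$ is held fixed. Variation of $\Gamma$ gives $D\tau=0$, that is,
\begin{equation}
\Gamma^\mu_{\alpha\lambda}=(\tau^{-1})^{\nu\mu}\partial_\lambda\tau_{\alpha\nu}.
\end{equation}
Only the symmetric part affects the paths, and it is exactly Eq.~(\ref{conn}).

\head{The Closure Equations and Their Solution}

Variation of $g$ and $f$ gives (Appendix \ref{aclosure})
\begin{equation}\label{closure}
L^{\lambda\kappa}\left(\partial_\lambda\partial_\kappa\tau_{\mu\nu}-\partial_\lambda\tau_{\mu\alpha}\,g^{\alpha\beta}\,\partial_\kappa\tau_{\beta\nu}\right)=0 .
\end{equation}
These equations allow any quadratic response. Indeed, take the Cauchy data of $\tau_0+X^\lambda p_\lambda$ on the plane $X^1=0$, with arbitrary constant matrices $p_\lambda$. The Cauchy-Kovalevskaya theorem gives an analytic solution near equilibrium with $\partial_\lambda\tau(0)=p_\lambda$. It is symmetric if the data are, since Eq.~(\ref{closure}) is invariant under transposition.

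For the global result, let $\Omega$ be a bounded domain of the force space with smooth boundary. Write ${\mathcal H}[\,\cdot\,]$ for the entrywise solution of $\Delta u=0$ with given boundary values, and put
\begin{equation}
G\equiv\tau^Tg^{-1}\tau=g+f^Tg^{-1}f\ \ge\ g .
\end{equation}
Matrix inequalities are meant in the sense of quadratic forms.

\head{Theorem 3 (Global Solvability)}

{\it Let $n\ge1$, and let $\tau_b$ be any smooth matrix field on $\partial\Omega$ with $g_b>0$.}

\noindent{\it (i) Eq.~(\ref{closure}) has exactly one solution that is smooth on $\bar\Omega$, has $g>0$, and equals $\tau_b$ on $\partial\Omega$. It is symmetric if $\tau_b$ is. The distance between two solutions, measured with the metric (\ref{metric}), is largest on $\partial\Omega$.}

\noindent{\it (ii) The solution satisfies}
\begin{equation}\label{bounds}
{\mathcal H}[g_b^{-1}]^{-1}\le g\le G\le{\mathcal H}[G_b].
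\end{equation}

\noindent{\it (iii) Let $f_b=0$ and $(1-\epsilon)L\le g_b\le(1+\epsilon)L$ with $\epsilon<1$. Then the solution $g_{\rm lin}={\mathcal H}[g_b]$ of the linearized equations obeys}
\begin{equation}\label{error}
(1-\epsilon^2)\,g_{\rm lin}\le g\le g_{\rm lin}.
\end{equation}

\noindent{\it (iv) If $\Omega$ contains the equilibrium state, $L$ can be chosen self-consistently, so that $g(0)=L$.}
\vskip0.2truecm

The proof is in Appendix \ref{aclosure}. The linearized equation $\Delta(g-L)=0$ is the form that the weak-field equations of Ref.~\cite{s09} take in the harmonic gauge, although no gauge condition is imposed here. By Eq.~(\ref{error}), a weak-field calculation bounds the entropy production of the present theory from above, with an explicit error.

\head{Two Exact Solutions}

Choose coordinates with $L=1$. If $w$ is a harmonic function and $C$ a constant symmetric matrix, then $\tau=\exp(wC)$ solves Eq.~(\ref{closure}).

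Next let $n=2$, $\tau_{11}=\tau_{22}$ and $\tau_{12}=-\tau_{21}$. With $z=\tau_{11}+i\tau_{12}$, Eq.~(\ref{closure}) becomes Ernst's equation $({\rm Re}\,z)\Delta z=\nabla z\cdot\nabla z$. Every holomorphic function of $\zeta=X^1+iX^2$ with positive real part solves it, and Eq.~(\ref{path}) integrates to $\int z\,d\zeta=(c_1+ic_2)\varrho+\text{const}$. For $z=1+i\zeta$ on the half-plane $X^2<1$, the Hall parameter $X^1/(1-X^2)$ takes every real value, and the paths cross the value one without any singularity.

\section{Thermodynamic Theorems for Relaxing Systems}\label{thms}

Following Ref.~\cite{s09}, we say that a system relaxes if it moves along a shortest path with $d\varrho/dt>0$. Then ${\mathcal P}=\tilde P\,d\varrho/dt$. Let $\varsigma$ be the arc length in the metric $g$, and $l$ its value at the steady state. In the linear region $J_\mu dX^\mu/d\varsigma=-(l-\varsigma)$ \cite{s09}. We now extend this relation to the whole space.

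Eq.~(\ref{path}) contains no derivative of $\tau$, so it defines shortest paths for any locally Lipschitz field. We exclude constant paths.

\head{Theorem 4 (Global Universal Criterion of Evolution)}

{\it Let $\tau$ be locally Lipschitz, with $g>0$.}

\noindent{\it (i) On a shortest path $\tilde P=c_\nu X^\nu$, and this quantity increases strictly. The path contains at most one steady state, and ${\mathcal P}<0$ before it.}

\noindent{\it Suppose further that, on the whole force space and for positive constants $\Lambda_\pm$,}
\begin{equation}\label{ell}
g\ge\Lambda_-L,\qquad G\le\Lambda_+L,
\end{equation}
{\it and put $q=(\Lambda_-/\Lambda_+)^{1/2}$.}

\noindent{\it (ii) Every shortest path extends to all real $\varrho$ and contains exactly one steady state. Before that state,}
\begin{equation}\label{uce}
-q^{-1}(l-\varsigma)\le J_\mu\frac{dX^\mu}{d\varsigma}\le-q\,(l-\varsigma).
\end{equation}
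{\it Under Eq.~(\ref{ell}), neither constant can be improved.}

\noindent{\it (iii) Any two states $X_0\neq X_1$ are joined by a shortest path, of length at most $|X_1-X_0|/q$ in the metric $L$. In particular, every state is joined to equilibrium by a shortest path on which Eq.~(\ref{uce}) holds.}
\vskip0.2truecm

\noindent{\it Proof.} Take $L=1$. Eq.~(\ref{path}) gives $\tilde P=\dot X^\mu\tau_{\mu\nu}X^\nu=c\cdot X$. Since $G^{-1}=\tau^{-1}g\,\tau^{-T}$, the speed $w=d\varsigma/d\varrho$ satisfies
\begin{equation}\label{speed}
\frac{d\tilde P}{d\varrho}=c\cdot\dot X=w^2=c^TG^{-1}c>0 .
\end{equation}
This proves (i).

Eq.~(\ref{ell}) and $G\ge g$ imply
\begin{equation}\label{wb}
\Lambda_+^{-1/2}|c|\le w\le\Lambda_-^{-1/2}|c|,\qquad \Lambda_-^{1/2}|\dot X|\le w .
\end{equation}
The velocity is bounded, so the path exists for all $\varrho$. The quantity $\tilde P$ grows at a rate of at least $|c|^2/\Lambda_+$, so it has exactly one zero. Integration of Eq.~(\ref{speed}) gives
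\begin{equation}
J_\mu\frac{dX^\mu}{d\varsigma}=\frac{\tilde P}{w}=-\int_\varsigma^l\frac{w(\varsigma')}{w(\varsigma)}\,d\varsigma' .
\end{equation}
By Eq.~(\ref{wb}) the integrand lies between $q$ and $1/q$, which is Eq.~(\ref{uce}). For $n=1$ we have $w=|c|/\sqrt g$. Each bound is approached when $g$ takes one of the values $\Lambda_\pm$ at the current point and the other on almost all of the remaining path. This proves (ii).

For (iii), let $\Phi(c)$ be the position at $\varrho=1$ of the solution of Eq.~(\ref{path}) that starts at $X_0$. The map $\Phi$ is continuous, and Eq.~(\ref{speed}) gives
\begin{equation}
c\cdot\left(\Phi(c)-X_1\right)\ge|c|^2/\Lambda_+-|c|\,|X_1-X_0| .
\end{equation}
Thus the vector field $\Phi(c)-X_1$ points outwards on a large sphere. By Brouwer's theorem it vanishes at some $c$ inside, and $c\ne0$ because $X_0\neq X_1$. On the corresponding path, Eq.~(\ref{wb}) gives $c\cdot\dot X=w^2\ge q|c||\dot X|$, and integration bounds the length. If $X_1=0$, then $\tilde P=c\cdot X_1=0$, so the endpoint is the steady state. $\square$
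\vskip0.2truecm

The closure equations supply the hypothesis (\ref{ell}). Let the Onsager region be $|X|\le r_0$, and let $\Omega$ be the shell $r_0<|X|<r_1$. Prescribe $\tau_0$ on the inner boundary and arbitrary smooth data with $g_b>0$ on the outer one. By compactness the data satisfy Eq.~(\ref{ell}) for some $\Lambda_\pm$. By Eq.~(\ref{bounds}) the solution satisfies it with the same constants. Continue the solution by $\tau_0$ inside the shell, and as a constant along each ray outside. The resulting field is Lipschitz, and all of Theorem 4 applies, with $q$ read off from the boundary data.

\head{Steady States Maintained by Constraints}

Suppose that the boundary conditions confine the forces to an affine subspace with direction $V$. Let $J^V$, assumed smooth, be the restriction of $J$ to $V$. Suppose that its Jacobian $\partial J^V$ along the subspace is bounded and has a uniformly positive symmetric part. This is positivity of the excess entropy production.

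Brouwer's theorem gives a state $X_s$ with $J^V(X_s)=0$, and strict monotonicity of $J^V$ makes it unique. With $Y=X-X_s$,
\begin{equation}
J^V=\tau_s(Y)Y,\qquad \tau_s(Y)=\int_0^1\partial J^V(X_s+uY)\,du .
\end{equation}
The matrix $\tau_s$ satisfies bounds of the form (\ref{ell}), so Theorem 4 applies to it. Every allowed state is therefore joined to $X_s$ by a shortest path of $\tau_s$ that respects both the constraints and the UCE.

Some positivity is necessary here. For any smooth path in the subspace that passes through $X_s$ with velocity $v$, we have $d\tilde P/d\varrho=v^T(\partial J^V)v$ at $X_s$. If this is negative, the UCE fails just before arrival.

\section{Conclusions and Range of Validity}

The formulation given here covers every transport matrix with positive symmetric part, including at equilibrium. Its connection is fixed by a uniqueness theorem. Its closure equations determine both $g$ and $f$ from boundary data, with no smallness assumption. The arrival at a steady state, assumed in Ref.~\cite{s09}, is now proved, and the UCE is made quantitative.

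As in Ref.~\cite{s09}, the transport law is local, the action is a postulate, and relaxation along shortest paths is a geometrical model that is not derived from the balance equations. Eq.~(\ref{closure}) replaces the earlier closure equations and is not equivalent to them. It has not been compared with experiment, and its boundary data must come from kinetic theory or measurement.

We do not claim uniqueness of the path in Theorem 4(iii), nor of the matrix $L$ in Theorem 3(iv). Theorem 1 concerns symmetric solutions that are smooth at equilibrium. It does not cover the separate two-force equation of Ref.~\cite{s22}, and for $n\ge4$ it leaves corrections of higher order open.

\appendix

\section{The Pole of the Earlier Connection}\label{apole}

Before its projective correction, the connection of Ref.~\cite{s09} is defined by
\begin{equation}
N_{\kappa\mu}\Gamma^\mu_{\alpha\beta}=g_{\kappa\mu}\begin{Bmatrix}\mu\\ \alpha\beta\end{Bmatrix}+\frac{X_\kappa}{2\sigma}h_{\alpha\beta}+\frac{X_\kappa}{\sigma}\partial_{(\alpha}a_{\beta)}+\frac{a_\kappa}{\sigma}X^\lambda\partial_{(\alpha}g_{\beta)\lambda},
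\end{equation}
with $N_{\kappa\mu}=g_{\kappa\mu}+(a_\kappa X_\mu+X_\kappa a_\mu)/\sigma$. The Christoffel symbol contracted with $X_\mu$ equals $X^\lambda\partial_{(\alpha}g_{\beta)\lambda}-h_{\alpha\beta}/2$. Hence
\begin{equation}
N_{\kappa\mu}\left(\Gamma^\mu_{\alpha\beta}-\begin{Bmatrix}\mu\\ \alpha\beta\end{Bmatrix}\right)=\frac{J_\kappa h_{\alpha\beta}}{2\sigma}+\frac{X_\kappa A_{\alpha\beta}}{\sigma}.
\end{equation}
Since $a_\mu X^\mu=0$, we have $N_{\kappa\mu}X^\mu=J_\kappa$ and $N_{\kappa\mu}(X^\mu-a^\mu)=(1-a_\nu a^\nu/\sigma)X_\kappa$. Eq.~(\ref{pole}) follows.

The pole affects the paths. Take $n=2$, $g=1$ and $f_{12}=b(X)$, and let $\omega=X^2\dot X^1-X^1\dot X^2$. Then $a_\nu a^\nu=b^2\sigma$ and $A_{\alpha\beta}\dot X^\alpha\dot X^\beta=\dot b\,\omega$. The path equation gives $\dot\omega=b\dot b\,\omega/(1-b^2)$, so $\omega^2(1-b^2)$ is conserved. On any path with $\omega\ne0$, the velocity diverges as a point with $|b|=1$ is approached.

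\section{Proof of the Rigidity Theorem}\label{arigid}

\head{The Reduced Action}

For $f=0$, the action of Ref.~\cite{s09} has Lagrangian $R_{\mu\nu}g^{\mu\nu}$ plus a term proportional to $\Gamma-\tilde\Gamma$, and its solutions have $\Gamma=\tilde\Gamma$. Here $\tilde\Gamma$ is the Levi-Civita connection plus the trace-free tensor
\begin{equation}
\Psi^\mu_{\alpha\beta}=\frac1{2\sigma}\left[X^\mu h_{\alpha\beta}-\frac{\delta^\mu_\alpha k_\beta+\delta^\mu_\beta k_\alpha}{n+1}\right],\qquad k_\alpha=h_{\alpha\nu}X^\nu .
\end{equation}
A solution is stationary in particular under the variations that preserve $\Gamma=\tilde\Gamma$. With the sign convention of Ref.~\cite{s09},
\[
R_{\nu\lambda}=-{\rm Ric}_{\nu\lambda}(g)-\nabla_\mu\Psi^\mu_{\nu\lambda}+\Psi^\eta_{\nu\mu}\Psi^\mu_{\eta\lambda}.
\]
After dropping a divergence, $g$ is thus a stationary point of $\int(Q-{\rm Scal})\sqrt{\det g}\,d^nX$. Here Scal is the scalar curvature of $g$, and
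\begin{equation}
Q=\frac{C_1k_\mu k^\mu-C_2\,h^\nu_\nu\,k_\mu X^\mu}{4\sigma^2},\qquad C_1=\frac{n^2+n+2}{(n+1)^2},\quad C_2=\frac2{n+1}.
\end{equation}

Take $L=1$ and $r=|X|$. Write $g=1+\gamma+O(r^{m+1})$, where $\gamma\ne0$ is a homogeneous polynomial of degree $m\ge1$. Define
\begin{align}
&u=\gamma X,\qquad s=\tr\gamma,\qquad \bar n=n+m-2,\qquad \theta=2C_1/C_2>n,\nonumber\\
&\chi=\frac{u\cdot X}{r^4},\qquad v=\frac{u-sX/\theta}{r^4},\qquad W=C_1(vX^T+Xv^T)-C_2\chi\,1 .
\end{align}
Since $h=m\gamma+O(r^{m+1})$, we find $\partial Q/\partial h=mW/4+O(r^{m-1})$. The derivative of $Q\sqrt{\det g}$ with respect to $g$ at fixed $h$ is $O(r^{2m-2})$. The adjoint of ${\mathcal O}$ is $-({\mathcal O}+n)$. The terms of degree $m-2$ in the Euler-Lagrange equations are therefore
\begin{equation}\label{lin}
E(\gamma)=\frac{m\bar n}{4}\,W,
\end{equation}
where $E$ is the linearized Einstein tensor. With $p=v\cdot X$, the definitions give
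\begin{equation}\label{us}
s=\theta r^2(\chi-p),\qquad u=r^2(\chi-p)X+r^4v .
\end{equation}

\head{Vanishing of $\chi$ and $v$}

If $m=1$ or $n=2$, then $E=0$, so $W=0$. Evaluating $W$ on a vector orthogonal to $X$ gives $\chi=0$, and then $v=0$.

Let now $m\ge2$ and $n\ge3$. By Eq.~(\ref{lin}), $W$ is a polynomial matrix. Since $W+C_2\chi1$ has rank at most two, the rational function $-C_2\chi$ is a root of the monic characteristic polynomial of $W$. By the rational root theorem, $\chi$ is a polynomial, homogeneous of degree $m-2$.

The Bianchi identity gives $\dv W=0$, that is,
\begin{equation}\label{bianchi}
\bar n\,v+X\dv v=(2/\theta)\nabla\chi .
\end{equation}
Taking its divergence, and its product with $X$, we obtain
\begin{equation}\label{pv}
\dv v=\frac{\Delta\chi}{\theta(\bar n-1)},\qquad \bar n\,p=\frac{2(m-2)}{\theta}\chi-r^2\dv v .
\end{equation}
Expand $\chi$ in spherical harmonics, which have degrees $\ell\le m-2$. The scalar equations below do not mix different $\ell$, so we treat one component. For it, $r^2\Delta\chi=D\chi$ with $0\le D\le(m-2)(\bar n-2)$. Eq.~(\ref{pv}) becomes $r^2\dv v=e\chi$ and $p=b\chi$, where
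\begin{equation}
e=\frac{D}{\theta(\bar n-1)},\qquad 0\le b\le\frac{2(m-2)}{\theta\bar n}<1 .
\end{equation}

We compute the radial component of the linearized Ricci tensor in two ways. Eq.~(\ref{lin}) and ${\rm Ric}=E-(\tr E)1/(n-2)$ give
\begin{equation}\label{ric1}
{\rm Ric}(X,X)=\frac{m\bar n}{2(n-2)}\left[(n-3)C_1b+C_2\right]r^2\chi,
\end{equation}
with a positive coefficient. On the other hand,
\[
2\,{\rm Ric}_{\mu\nu}=\partial_\lambda\partial_\mu\gamma_{\lambda\nu}+\partial_\lambda\partial_\nu\gamma_{\lambda\mu}-\Delta\gamma_{\mu\nu}-\partial_\mu\partial_\nu s .
\]
Euler's identity for homogeneous functions turns this into
\begin{equation}
2\,{\rm Ric}(X,X)=2(m+1)\dv u-\Delta(r^4\chi)-m(m+1)s .
\end{equation}
By Eq.~(\ref{us}), the right-hand side is $r^2\chi$ times
\begin{align}
&\left\{(m+1)(1-b)\left[2(n+m)-m\theta\right]-4(n+2)\right\}\nonumber\\
&\qquad+\left\{8(m+1)b-8(m-2)\right\}+\left\{2(m+1)e-D\right\}.
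\end{align}
The first brace is negative, because $2(n+m)-m\theta<6-m$ and $(m+1)(6-m)\le12$ for integer $m$. The second and third are non-positive, because $\bar n\ge m+1$ and $\theta>3$. The total coefficient is negative, so comparison with Eq.~(\ref{ric1}) forces every component of $\chi$ to vanish. Eqs.~(\ref{pv}) and (\ref{bianchi}) then give $v=0$.

\head{End of the Proof}

In all cases we have obtained $\gamma X=0$, $\tr\gamma=0$ and $E(\gamma)=0$. For $n=2$ the first two conditions give $\gamma=0$, a contradiction. In general, differentiating $\gamma X=0$ shows that the linearized Riemann tensor satisfies
\begin{equation}
{\rm Riem}_{\mu\alpha\nu\beta}X^\alpha X^\beta=-\tfrac12m(m+1)\gamma_{\mu\nu}.
\end{equation}
This tensor vanishes if $m=1$. It also vanishes if $n=3$, where it is determined by $E$. Both cases contradict $\gamma\ne0$. Hence $m\ge2$ and $n\ge4$, and $J-LX=O(r^{m+2})$. $\square$

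\section{Derivation and Solution of the Closure Equations}\label{aclosure}

\head{The Space of Transport Matrices}

Let ${\mathcal T}$ be the convex set of matrices $\tau$ with $g>0$. As in Refs.~\cite{ms,milton,cg}, define
\begin{equation}
M=B^T\begin{pmatrix}g&0\\0&g^{-1}\end{pmatrix}B=\begin{pmatrix}G&fg^{-1}\\-g^{-1}f&g^{-1}\end{pmatrix},\quad
B=\begin{pmatrix}1&0\\-f&1\end{pmatrix},\quad
\eta=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
Every positive symmetric $2n\times2n$ matrix has a unique factorization $B^T{\rm diag}(g',g^{-1})B$, with $g,g'>0$ and $f$ an arbitrary matrix. Comparing blocks shows that $M=\eta M^{-1}\eta$ holds exactly when $g'=g$ and $f^T=-f$. Thus $\tau\mapsto M$ identifies ${\mathcal T}$ with the fixed set of $M\mapsto\eta M^{-1}\eta$. Differentiating the factorization gives
\begin{equation}\label{iso}
\tr\left[(M^{-1}dM)^2\right]=2\tr\left[(g^{-1}dg)^2\right]-2\tr\left[(g^{-1}df)^2\right]=2\langle d\tau,d\tau\rangle .
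\end{equation}

With the metric on the left, the positive matrices form a complete manifold of non-positive sectional curvature, and $M\mapsto\eta M^{-1}\eta$ is an isometry. The fixed set of an isometry is closed and totally geodesic. Hence ${\mathcal T}$ is complete and non-positively curved. It is also simply connected, being convex.

\head{Invariance}

The quadratic form $M-\eta$ takes the value $(j-\tau x)^Tg^{-1}(j-\tau x)$ on $(x,j)$. Its kernel is therefore the law $j=\tau x$. It follows that a transformation $S$ with $S^T\eta S=\eta$ acts on laws by $M\mapsto S^{-T}MS^{-1}$. This preserves ${\mathcal T}$ and the metric (\ref{iso}).

The action is transitive: a shift $j\to j-fx$ removes $f$, and a linear change of forces brings $g$ to $1$. The point $\tau=1$ is fixed by independent orthogonal transformations $U$ of $x-j$ and $V$ of $x+j$. These act on tangent vectors by $d\tau\mapsto U\,d\tau\,V^T$.

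For a bilinear form invariant under these maps, sign changes of rows and columns make distinct matrix units orthogonal, and permutations make their squares equal. The form is thus a multiple of (\ref{metric}). By transitivity the multiple is constant on ${\mathcal T}$. Applying this to each pair of indices $\lambda,\kappa$ gives the Lagrangian stated in Section \ref{form}.

\head{Variation of the Action}

Take $L=1$. The second term of Eq.~(\ref{action}) has zero variation when $D\tau=0$. After an integration by parts, the first term gives $\delta I=\int\langle Z,\delta\tau\rangle\,d^nX$, with
\begin{align}
Z={}&-2\Delta\tau+2\,\partial_\lambda g\,g^{-1}\partial_\lambda\tau+2\,\partial_\lambda\tau\,g^{-1}\partial_\lambda g\nonumber\\
&-\partial_\lambda\tau\,g^{-1}\partial_\lambda\tau^T-\partial_\lambda\tau^Tg^{-1}\partial_\lambda\tau .
\end{align}
Substituting $2g=\tau+\tau^T$ leaves $Z=-2(\Delta\tau-\partial_\lambda\tau\,g^{-1}\partial_\lambda\tau)$. This proves Eq.~(\ref{closure}). It also shows that the solutions are the harmonic maps from $(\Omega,L)$ into ${\mathcal T}$.

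\head{Proof of Theorem 3}

We use two known results on maps into a complete, simply connected manifold of non-positive sectional curvature.
\begin{itemize}
\item Every smooth map from the boundary of a compact Riemannian manifold extends to a harmonic map that is smooth up to the boundary. This is Hamilton's theorem \cite{hamilton}, applied to a large geodesic ball of the target.
\item The squared distance between two harmonic maps is subharmonic \cite{sy}.
\end{itemize}

(i) The first result gives existence, with values in ${\mathcal T}$ and hence with $g>0$. The second result and the maximum principle give the statement on distances, and so uniqueness. If $\tau_b$ is symmetric, then $\tau^T$ solves the same problem, and $\tau^T=\tau$.

(ii) Since ${\mathcal T}$ is totally geodesic, $M$ is harmonic as a map into the positive matrices. This means
\begin{equation}
\Delta M=L^{\lambda\kappa}\,\partial_\lambda M\,M^{-1}\partial_\kappa M\ge0 .
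\end{equation}
Thus $y^TMy$ is subharmonic for each constant vector $y$, and $M\le{\mathcal H}[M_b]$. The two diagonal blocks give Eq.~(\ref{bounds}).

(iii) Take $L=1$. The upper bound is contained in Eq.~(\ref{bounds}). From $(g_b-1)^2\le\epsilon^2$ we get $g_b+(1-\epsilon^2)g_b^{-1}\le2$. Applying ${\mathcal H}$,
\begin{equation}
(1-\epsilon^2)\,{\mathcal H}[g_b^{-1}]\le2-g_{\rm lin}\le g_{\rm lin}^{-1}.
\end{equation}
Inversion and Eq.~(\ref{bounds}) give the lower bound.

(iv) Fix the coordinates, and choose positive numbers $b_\pm$ with $b_-1\le g_b\le G_b\le b_+1$. By Eq.~(\ref{bounds}), the map $L\mapsto g(0)$ sends the compact convex set $\{b_-1\le L\le b_+1\}$ into itself.

This map is continuous. Indeed, non-positive curvature makes the second variation of the energy positive on non-zero fields that vanish on $\partial\Omega$. The linearized Dirichlet problem, which is elliptic and self-adjoint, is therefore invertible in H\"older spaces. The implicit function theorem and uniqueness then give continuous dependence on $L$. Brouwer's theorem provides a fixed point. $\square$

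\section{Comparison of the Two Formulations}

\noindent\begin{tabular}{|l|l|l|}
\hline
 & {\bf Refs.~\cite{s09,s22}} & {\bf Present work}\\ \hline
Covariance & TCT & TCT\\ \hline
Connection at $X=0$ & No limit in general & Smooth\\ \hline
Hall parameter one & Pole & Regular\\ \hline
Choice of connection & Simplest expression & Unique (Theorem 2)\\ \hline
Quadratic response, $f=0$ & Excluded (Theorem 1) & Arbitrary\\ \hline
Nonlinear boundary problem & No general theorem & Uniquely solvable\\ \hline
Arrival at a steady state & Assumed & Proved\\ \hline
Explicit bound in the UCE & Sign of ${\mathcal P}$ & Eq.~(\ref{uce})\\ \hline
\end{tabular}

\end{document}
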